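\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\lm{\lambda}
\newcommand\gm{\gamma}
\newcommand\srg{\mathrm{srg}}

\title{There are $\exp(k^{2+o(1)})$ strongly regular graphs\\ of valency at most $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the growth exponent of the number of strongly regular graphs, counted by
valency. There are $\exp(k^{2+o(1)})$ connected strongly regular graphs of valency at most
$k$, and a deterministic algorithm lists them all in time $\exp(k^{2+o(1)})$. Direct
counting gives the exponent $3$ in place of $2$. In particular, for bounded $\mu$, the
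existence of an $\srg(v,k,\lm,\mu)$ can be decided in time $\exp(v^{1+o(1)})$, rather than
$\exp(v^{3/2+o(1)})$. The proof shows that, once the neighbourhoods of a random set of
vertices are known, any other neighbourhood can be recovered from a small sample of its
elements. The same upper bounds hold for symmetric designs with block size $k$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{strongly regular graph} with
parameters $(v,k,\lm,\mu)$, or an $\srg(v,k,\lm,\mu)$, is a connected non-complete graph
on $v$ vertices, regular of valency $k$, in which two adjacent vertices have $\lm$ common
neighbours and two distinct non-adjacent vertices have $\mu$ common neighbours. Our
general reference is \cite{BvM}.

The two basic questions about a parameter set are whether it is realised, and by how many
graphs. Outside the known families, they are answered one case at a time, usually by
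computer; see \cite{Aki,LWYC,Ver} for recent examples. Shpectorov and Zhao \cite{SZ}
excluded $(85,14,3,2)$ by an enumeration which took over a year on $96$ cores. They asked
whether their method extends to other cases, such as Conway's $(99,14,1,2)$, and pointed
out that it needs an eigenspace of small dimension. This raises a general question. How
large does a complete search have to be, if nothing is assumed about eigenspaces, local
structure or automorphisms?

Since $v\le k^2+1$, there are finitely many strongly regular graphs of each valency. Let
$F(k)$ be the number of strongly regular graphs of valency at most $k$, up to isomorphism.
We prove the following two results.

\begin{theorem}\label{count}
We have $F(k)=\exp(k^{2+o(1)})$. More precisely, there is an absolute constant $C$ such
that
$$
\left(\tfrac19-o(1)\right)k^2\log k\le\log F(k)\le Ck^2\log^4k.
$$
\end{theorem}

\begin{theorem}\label{algorithm}
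There is a deterministic algorithm which, given $(v,k,\lm,\mu)$, lists all strongly regular
graphs with these parameters, up to isomorphism, in time $\exp(O(k^2\log^4k))$.
\end{theorem}

The lower bound in Theorem \ref{count} is classical and comes from Latin squares. The new
content is the upper bound and the algorithm. Since $k^2$ is always within a factor of two
of $\mu v$, we can also state them in terms of the order.

\begin{corollary}\label{smallmu}
There are at most $\exp(O(\mu v\log^4v))$ graphs $\srg(v,k,\lm,\mu)$, and they can be
listed within this time.
\end{corollary}

For bounded $\mu$, which is the range of the Moore graphs and of the two parameter sets
above, the exponent is almost linear in $v$, although the graphs have order $v^{3/2}$
edges. For $\mu=6$, the corollary is best possible up to the power of the logarithm. In
Section \ref{variations} we also show that all triangle-free strongly regular graphs on $v$
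vertices can be listed in time $\exp(v^{4/3+o(1)})$, and we extend Theorem
\ref{algorithm} to symmetric designs.

These results are asymptotic. They do not decide any individual open parameter set, and
our constants are much too large to help with a calculation at $k=14$.

Earlier work on the number of strongly regular graphs has mostly concerned lower bounds,
obtained from Latin squares, Steiner systems, and the constructions of Wallis \cite{Wal}
and Fon-Der-Flaass \cite{FDF}; see Cameron's survey \cite{Cam}. Upper bounds are known for
particular structures: Steiner systems \cite{LL,Kee}, orthogonal Latin squares \cite{BDS}
and Hadamard matrices \cite{FJZ}. For arbitrary parameters, one can write down all $v$
neighbourhoods, which gives $\log F(k)=O(k^3\log k)$. The Euclidean representation allows
one to replace $v$ here by the dimension of an eigenspace, but when $\lm$ and $\mu$ are
bounded both non-trivial eigenspaces have dimension about $v/2$. We know of no earlier
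general bound with an exponent below $3$.

The proof rests on one observation. Suppose that we know the neighbourhoods $N(y)$ for all
$y$ in a set $S$, and we are looking for $N(x)$, where $x\notin S$. Let $K(p,q)$ be the
number of common neighbours of $p$ and $q$ in $S$. For every vertex $p$, strong regularity
tells us the exact value of $\sum_{q\in N(x)}K(p,q)$. If $S$ is random then all terms of
this sum are small, except for the diagonal term $K(p,p)$, which is present precisely when
$p\in N(x)$. The total of the small terms can be estimated from a short random sample of
$N(x)$. Comparing the estimate with the exact value detects the diagonal term, for all $p$
at once. The enumeration then has three steps:
\begin{itemize}
\item Step 1: Choose the full neighbourhoods of $O(k\log k)$ vertices.
\item Step 2: Repeatedly double the set $S$, choosing only a sample for each new vertex.
\item Step 3: Check whether the resulting graph is strongly regular.
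\end{itemize}
Each doubling halves the length of the samples, and so every round of Step 2 has the same
cost.

Approximating an average by a short sample is Maurey's empirical method \cite{Pis}, which
Lipton, Markakis and Mehta \cite{LMM} used to shorten an exhaustive search. Describing a
set by a small fingerprint goes back to Kleitman and Winston \cite{KW}, and has been
applied to substructures of a given finite geometry in \cite{MV}. Random sets of vertices
were used by Babai \cite{Bab} to label a given strongly regular graph. In our setting the
graph itself is unknown, and the sample recovers a new part of it exactly.

\medskip
The paper is organised as follows. Section 2 collects the background. In Section 3, we
define typical sets, which have the properties of random sets that we need. Section 4
contains the sampling lemma, and in Section 5 we apply it to neighbourhoods. The algorithm
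is described in Section 6, and the proof of Theorem \ref{count} is completed in Section 7.
Section 8 treats the two variations mentioned above, and Section 9 has some closing
remarks.

\section{Preliminaries}

\subsection{Strongly regular graphs}

Throughout, $G$ is an $\srg(v,k,\lm,\mu)$ with vertex set $V=\{1,\ldots,v\}$. We write
$N(x)$ for the set of neighbours of $x$, and $N[x]=N(x)\cup\{x\}$. As $G$ is connected and
not complete, we have $v\ge4$ and $1\le\mu\le k$. Counting the edges between $N(x)$ and
$V\setminus N[x]$ gives
\begin{equation}\label{basic}
k(k-\lm-1)=\mu(v-k-1).
\end{equation}
The following facts are standard.

\begin{lemma}\label{parameters}
We have $v\le k^2+1$, $\ k-\lm-1\ge\frac12(k-\mu+1)$, and $\frac12k^2\le\mu v\le2k^2$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{basic}. For the second, let $x$ and $z$ be distinct
non-adjacent vertices with a common neighbour $y$. The subsets $N(x)\cap N(y)$ and
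$N(z)\cap N(y)$ of $N(y)\setminus\{x,z\}$ have size $\lm$ and share at most $\mu-1$
vertices. Hence $k-2\ge2\lm-(\mu-1)$, which is the second claim. Together with
\eqref{basic}, it gives $k(k-\mu)\le2\mu(v-k)$, and so $k^2\le2\mu v$. Finally,
$\mu v=k(k-\lm-1)+\mu(k+1)\le k(k-1)+k(k+1)=2k^2$.
\end{proof}

\subsection{Bernstein's inequality}

All implied constants in the paper are absolute. We fix the notation
$$
\ell=4\lceil\log_2v\rceil,\qquad \delta(a)=\sqrt{2a\ell}+\ell\quad(a\ge0).
$$
Thus $e^{-\ell}\le v^{-4}$ and $\ell=O(\log k)$. By the inequality of arithmetic and
geometric means,
\begin{equation}\label{amgm}
\delta(a)\le\frac{a}{2c}+(c+1)\ell\qquad\mbox{for all }c>0.
\end{equation}
Taking $c=2$, we see that
\begin{equation}\label{half}
\delta(a)\le a/2\qquad\mbox{whenever }a\ge12\ell.
\end{equation}
Our only probabilistic tool is the following form of Bernstein's inequality
\cite[Chapter 2]{BLM}.

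\begin{theorem}\label{bernstein}
Let $Z=Z_1+\cdots+Z_n$ be a sum of independent real random variables. Suppose that
$|Z_i-\mathbb EZ_i|\le b$ for all $i$ and that the variance of $Z$ is at most $\sigma^2$.
Then
$$
\mathbb P\left(|Z-\mathbb EZ|>\sqrt{2\sigma^2\ell}+b\ell\right)\le2e^{-\ell}.
$$
\end{theorem}

\section{Typical sets}

\begin{definition}
The \emph{test sets} of $G$ are the sets $V$, $N(p)$, $N(p)\cap N(q)$ and
$N(p)\setminus N[q]$, where $p$ and $q$ are distinct vertices. For $0<\rho\le1$, a set
$S\subseteq V$ is \emph{$\rho$-typical} if
$$
\bigl||S\cap X|-\rho|X|\bigr|\le\delta(\rho|X|)
$$
for every test set $X$.
\end{definition}

Clearly, $V$ is $1$-typical.

\begin{lemma}\label{chain}
Let $h\le v/2$ and $0<\rho_0\le\cdots\le\rho_{h-1}\le1$. Then there are sets
$S_0\subseteq\cdots\subseteq S_{h-1}\subseteq V$ such that each $S_i$ is $\rho_i$-typical.
\end{lemma}

\begin{proof}
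Give the vertices $y$ independent uniform labels $u_y\in[0,1]$, and let
$S_i=\{y\mid u_y\le\rho_i\}$. For a test set $X$, Theorem \ref{bernstein} applies to
$|S_i\cap X|$ with $b=1$ and $\sigma^2=\rho_i|X|$. There are at most $2v^2$ test sets. Hence
the probability that some $S_i$ is not $\rho_i$-typical is at most
$\frac v2\cdot2v^2\cdot2v^{-4}=\frac2v<1$.
\end{proof}

For $S\subseteq V$, by the \emph{data of $S$} we mean the list of the sets $N(y)$, $y\in S$.
For $p,q\in V$, possibly equal, let
$$
K(p,q)=|S\cap N(p)\cap N(q)|=|\{y\in S\mid p,q\in N(y)\}|.
$$
The second expression shows that $K$ can be computed from the data of $S$. The next lemma
says that either $K$ already reveals the whole graph, or it is nearly constant off the
diagonal. This is why we need no assumption on $\lm$.

\begin{lemma}\label{dichotomy}
Let $S$ be $\rho$-typical.
\begin{enumerate}
\item[(a)] If $\rho|\lm-\mu|>\delta(\rho\lm)+\delta(\rho\mu)$ then distinct vertices $p$ and
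$q$ are adjacent if and only if $|K(p,q)-\rho\lm|\le\delta(\rho\lm)$.
\item[(b)] Otherwise, for all distinct $p$ and $q$,
$$
|K(p,q)-\rho\mu|\le15\sqrt{w\ell},\qquad\mbox{where }w=\max(\rho\mu,\ell).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The value $K(p,q)$ is within $\delta(\rho\lm)$ of $\rho\lm$ if $p$ and $q$ are adjacent, and
within $\delta(\rho\mu)$ of $\rho\mu$ if they are not. In case (a), these two intervals are
disjoint.

In case (b), inequality \eqref{amgm} with $c=1$ gives
$$
\rho\lm\le\rho\mu+\left(\tfrac12\rho\lm+2\ell\right)+\left(\tfrac12\rho\mu+2\ell\right).
$$
So $\rho\lm\le3\rho\mu+8\ell\le11w$. Since $\ell\le\sqrt{w\ell}$, it follows that
$\delta(\rho\lm)\le6\sqrt{w\ell}$ and $\delta(\rho\mu)\le3\sqrt{w\ell}$. Therefore,
whether or not $p$ and $q$ are adjacent,
$$
|K(p,q)-\rho\mu|\le2\delta(\rho\lm)+\delta(\rho\mu)\le15\sqrt{w\ell}.\qedhere
$$
\end{proof}

\section{Fingerprints}

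In this section there is no graph. We have an unknown set $B$, with indicator function
$1_B$, which satisfies a system of linear equations with a large diagonal.

\begin{lemma}\label{fingerprint}
Let $B\subseteq\Omega$, where $|B|=k$ and $|\Omega|\le v$. Suppose that real numbers
$D(p,q)$, $\beta_p$ and $\gm_p>0$, for $p,q\in\Omega$, satisfy
\begin{equation}\label{system}
\beta_p=\gm_p1_B(p)+\sum_{q\in B}D(p,q)\qquad\mbox{for all }p\in\Omega.
\end{equation}
Suppose also that $|D(p,q)|\le M$ and $\sum_{q\in B}D(p,q)^2\le W_p$. Let $t$ be a positive
integer such that
\begin{equation}\label{length}
t\ge\frac{50kW_p\ell}{\gm_p^2}\quad\mbox{and}\quad t\ge\frac{10kM\ell}{\gm_p}
\qquad\mbox{for all }p\in\Omega.
\end{equation}
Then there are $q_1,\ldots,q_t\in B$, not necessarily distinct, such that
\begin{equation}\label{decode}
B=\Bigl\{p\in\Omega\Bigm|\beta_p-\frac kt\sum_{i=1}^tD(p,q_i)>\frac{\gm_p}2\Bigr\}.
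\end{equation}
\end{lemma}

\begin{proof}
Choose $q_1,\ldots,q_t$ independently and uniformly from $B$, and fix $p\in\Omega$. Each
variable $D(p,q_i)$ has mean $\frac1k\sum_{q\in B}D(p,q)$, has variance at most $W_p/k$, and
differs from its mean by at most $2M$. By Theorem \ref{bernstein} and \eqref{length}, with
probability at least $1-2v^{-4}$ we have
$$
\Bigl|\frac kt\sum_{i=1}^tD(p,q_i)-\sum_{q\in B}D(p,q)\Bigr|
\le\sqrt{\frac{2kW_p\ell}t}+\frac{2kM\ell}t\le\frac{\gm_p}5+\frac{\gm_p}5.
$$
Since $2v^{-3}<1$, some choice of $q_1,\ldots,q_t$ satisfies this for all $p$. By
\eqref{system}, the left-hand side of the inequality in \eqref{decode} is then at least
$\frac35\gm_p$ for $p\in B$, and at most $\frac25\gm_p$ for $p\notin B$.
\end{proof}

We call such a sequence $(q_1,\ldots,q_t)$ a \emph{fingerprint} of $B$. Given the numbers
$D(p,q)$, $\beta_p$ and $\gm_p$, formula \eqref{decode} recovers $B$ from a fingerprint.

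\section{Recovering a neighbourhood}

For $0<\rho\le1$, put
$$
t(\rho)=\left\lceil180000\,\mu\ell^2/\rho\right\rceil\le2\cdot10^5\mu\ell^2/\rho.
$$
The following proposition is the main step of the proof.

\begin{proposition}\label{recover}
There is a polynomial-time procedure, which takes as input the parameters, a rational
number $\rho$, the data of a set $S$, a vertex $x\notin S$ and a sequence of $t(\rho)$
vertices, and which has the following property. If $\mu\le k/4$, $\rho k\ge48\ell$ and $S$
is $\rho$-typical in $G$, then for every $x\notin S$ there is a sequence on which the
procedure returns $N(x)$.
\end{proposition}

\begin{proof}
Let $a=\rho\mu$ and $B=N(x)$. There are three cases. Which of them applies depends only on
$\rho$ and the parameters.

\medskip\noindent
\emph{Case 1: $\rho|\lm-\mu|>\delta(\rho\lm)+\delta(\rho\mu)$.} The procedure ignores the
sequence and finds $B$ by Lemma \ref{dichotomy}(a).

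\medskip
In the other two cases, Lemma \ref{dichotomy}(b) holds. In each of them we exhibit a system
\eqref{system}, which can be computed from the input, and check \eqref{length} for
$t=t(\rho)$. The procedure returns the set \eqref{decode}.

\medskip\noindent
\emph{Case 2: Case 1 does not apply, and $a\ge\ell$.} For $y\in S$, let
$b_y=|N(y)\cap B|$. Since $y\ne x$, this number is $\lm$ if $x\in N(y)$ and $\mu$ otherwise,
so it is known. For $p\in V$, counting the edges from $S\cap N(p)$ to $B$ gives
$$
\sum_{y\in S\cap N(p)}b_y=\sum_{q\in B}K(p,q).
$$
Hence \eqref{system} holds with $\Omega=V$ and
$$
\beta_p=\sum_{y\in S\cap N(p)}b_y-ka,\qquad\gm_p=K(p,p)-a,\qquad
D(p,q)=\begin{cases}K(p,q)-a,&\mbox{if }q\ne p,\\0,&\mbox{if }q=p.\end{cases}
$$
The test set $N(p)$ and \eqref{half} give $K(p,p)\ge\rho k/2$. As $a\le\rho k/4$, we have
$\gm_p\ge\rho k/4$. By Lemma \ref{dichotomy}(b), we may take $M=15\sqrt{a\ell}$ and
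$W_p=kM^2=225ka\ell$. Note that $\sqrt{a\ell}\le a\le\mu$. Therefore,
$$
\frac{50kW_p\ell}{\gm_p^2}\le\frac{180000\,\mu\ell^2}{\rho},\qquad
\frac{10kM\ell}{\gm_p}\le\frac{600\,\mu\ell}{\rho},
$$
and \eqref{length} holds.

\medskip\noindent
\emph{Case 3: Case 1 does not apply, and $a<\ell$.} Here the bound $W_p=kM^2$ is too weak,
and we use non-negativity instead. We also discard the neighbours of $x$ in $S$, as each of
them has $\lm$ neighbours in $B$, and $\lm$ may be much larger than $\mu$. So let
$$
S'=S\setminus N(x),\qquad K'(p,q)=|S'\cap N(p)\cap N(q)|,\qquad\Omega=V\setminus\{x\}.
$$
Both $S'$ and $K'$ can be computed from the data of $S$. Every vertex of $S'$ has exactly
$\mu$ neighbours in $B$, so
\begin{equation}\label{rowsum}
\sum_{q\in B}K'(p,q)=\mu K'(p,p).
\end{equation}
Hence \eqref{system} holds with
$$
\gm_p=K'(p,p),\qquad\beta_p=\mu\gm_p,\qquad
D(p,q)=\begin{cases}K'(p,q),&\mbox{if }q\ne p,\\0,&\mbox{if }q=p.\end{cases}
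$$
For $p\in\Omega$, we have $\gm_p=|S\cap X|$, where $X$ is the test set $N(p)\setminus N[x]$.
Its size is $k-\lm-1$ or $k-\mu$. By Lemma \ref{parameters} and since $\mu\le k/4$, both
numbers are at least $k/4$. So $\rho|X|\ge12\ell$, and \eqref{half} gives
$\gm_p\ge\rho k/8$.

By Lemma \ref{dichotomy}(b), $0\le D(p,q)\le a+15\ell\le16\ell$, and we take $M=16\ell$. By
\eqref{rowsum},
$$
\sum_{q\in B}D(p,q)^2\le16\ell\sum_{q\in B}D(p,q)\le16\ell\mu\gm_p,
$$
and we take $W_p=16\ell\mu\gm_p$. Therefore,
$$
\frac{50kW_p\ell}{\gm_p^2}=\frac{800\,k\mu\ell^2}{\gm_p}\le\frac{6400\,\mu\ell^2}{\rho},
\qquad\frac{10kM\ell}{\gm_p}\le\frac{1280\,\ell^2}{\rho},
$$
and again \eqref{length} holds.
\end{proof}

In all three cases, we refer to a sequence on which the procedure returns $N(x)$ as a
fingerprint of $N(x)$ with respect to $S$.

\section{The enumeration}

We first fix the densities. If $v<192\ell k$, let $h=0$. Otherwise, let $h\ge1$ be the
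largest integer with $2^{-h}v\ge96\ell k$. Put $\rho_i=2^{i-h}$ for $0\le i\le h$. These
numbers depend only on the parameters. In both cases,
$$
\rho_0v<192\ell k,\qquad h\le\log_2v\le\min(\ell/4,v/2).
$$
If $h\ge1$ then Lemma \ref{parameters} gives
\begin{equation}\label{hyp}
\mu\le\frac{2k^2}v\le\frac k{96\ell}\le\frac k4,\qquad
\rho_ik\ge\frac{96\ell k^2}v\ge48\ell.
\end{equation}

Let $L=10^6k^2\ell^3$. We describe a \emph{decoder}, which reads a word of length $L$ in the
alphabet $V$ from left to right, and tries to build a graph.

\begin{itemize}
\item Step 1: Read integers $n_0\le n_1\le\cdots\le n_h=v$, and put $S_i=\{1,\ldots,n_i\}$.
For each $y\in S_0$, read $k$ letters and declare them to be $N(y)$.
\item Step 2: For $i=0,1,\ldots,h-1$ in turn, and for each $x\in S_{i+1}\setminus S_i$, read
$t(\rho_i)$ letters. Apply the procedure of Proposition \ref{recover} to $\rho_i$, the data
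of $S_i$, the vertex $x$ and these letters. Declare its output to be $N(x)$.
\item Step 3: Ignore the rest of the word. If the sets $N(x)$, $x\in V$, are the
neighbourhoods of an $\srg(v,k,\lm,\mu)$, return this graph.
\end{itemize}

If an instruction cannot be carried out, or if the final check fails, the word is rejected.
The decoder runs in time polynomial in $v$.

\begin{proposition}\label{code}
For every $G=\srg(v,k,\lm,\mu)$, there is a word on which the decoder returns a graph
isomorphic to $G$.
\end{proposition}

\begin{proof}
By Lemma \ref{chain}, there is a chain $S_0\subseteq\cdots\subseteq S_h=V$ in which $S_i$ is
$\rho_i$-typical. Relabel the vertices so that each $S_i$ is an initial segment
$\{1,\ldots,n_i\}$ of $V$. We have
$$
\tfrac12\rho_iv\le n_i\le\tfrac32\rho_iv.
$$
This is clear if $h=0$, and otherwise it follows from \eqref{half}, applied to the test set
$V$.

Write down $n_0,\ldots,n_h$, and then the neighbourhoods of the vertices of $S_0$. Next, for
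$i=0,\ldots,h-1$ and $x\in S_{i+1}\setminus S_i$, write down a fingerprint of $N(x)$ with
respect to $S_i$. It exists by Proposition \ref{recover} and \eqref{hyp}. By induction on
$i$, the decoder obtains from this word the correct data of each $S_i$, and so it returns
$G$.

It remains to bound the length of the word. Step 1 uses $h+1+kn_0\le h+1+288\ell k^2$
letters. Round $i$ of Step 2 uses at most
$$
n_{i+1}\,t(\rho_i)\le3\rho_iv\cdot\frac{2\cdot10^5\mu\ell^2}{\rho_i}
=6\cdot10^5\mu v\ell^2\le12\cdot10^5k^2\ell^2
$$
letters, by Lemma \ref{parameters}. There are at most $\ell/4$ rounds, so the total is at
most
$$
h+1+288\ell k^2+3\cdot10^5k^2\ell^3\le L.
$$
We extend the word arbitrarily to length $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algorithm} and Corollary \ref{smallmu}]
We may assume that the parameters satisfy the conditions of Section 2.1, as otherwise there
is no graph. Run the decoder on all
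$$
v^L=\exp(O(k^2\log^4k))
$$
words. By Step 3, every graph returned has the required parameters. By Proposition
\ref{code}, every isomorphism class occurs. To remove repetitions, replace each adjacency
matrix by the lexicographically least of its $v!$ relabellings, and sort the list. As
$v!=\exp(O(k^2\log k))$, the running time remains within the stated bound. The corollary
follows, since $k^2\le2\mu v$ and $k<v$.
\end{proof}

\section{Counting by valency}

We now prove Theorem \ref{count}. By \eqref{basic}, a parameter set is determined by its
last three entries, so there are at most $k^3$ parameter sets of valency at most $k$.
Summing the bound $v^L$ over these gives $\log F(k)=O(k^2\log^4k)$. For the same reason,
all $F(k)$ graphs can be listed in time $\exp(O(k^2\log^4k))$.

For completeness, we recall the argument for the lower bound. Take a Latin square of order
$n\ge5$. Call a set of cells a \emph{line} if it is a row, a column, or the set of all cells
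containing a given symbol. Joining two cells when they lie on a common line gives an
$\srg(n^2,3(n-1),n,6)$.

A cell outside a line has two neighbours on it, and two cells of a line have two common
neighbours outside it. Hence a clique which is not contained in a line has at most four
cells, and the lines are exactly the $n$-cliques. Two distinct lines are of the same kind
if and only if they are disjoint. So the graph determines the square up to permutations of
the rows, of the columns, of the symbols, and of the three kinds of line. That is, at most
$6(n!)^3$ squares give any one isomorphism class.

The number of Latin squares of order $n$ is at least
$(n!)^{2n}/n^{n^2}\ge(n/e^2)^{n^2}$; see \cite[Chapter 17]{vLW}. Taking
$n=\lfloor k/3\rfloor+1$, we obtain
$$
\log F(k)\ge n^2\log n-O(n^2)=\left(\tfrac19-o(1)\right)k^2\log k.
$$
This completes the proof of Theorem \ref{count}. The same graphs show that, for $\mu=6$ and
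square $v$, the number in Corollary \ref{smallmu} can be as large as
$\exp((\frac12-o(1))v\log v)$.

\section{Two variations}\label{variations}

\subsection{Triangle-free graphs}

When $\lm$ is far from $\mu$, we obtain a bound in terms of $v$ alone.

\begin{theorem}\label{separated}
The strongly regular graphs on $v$ vertices with $\lm\le\mu/2$ or $\lm\ge2\mu$ can be listed
in time $\exp(O(v^{4/3}\log^3v))$, and so their number satisfies the same bound. In
particular, this applies to triangle-free strongly regular graphs.
\end{theorem}

\begin{proof}
There are at most $v^3$ parameter sets, so we may fix one of them. Let $m=\max(\lm,\mu)$, so
that $|\lm-\mu|\ge m/2$. We claim that $G$ can be computed from the data of some set $S$
with $|S|\le72\ell v/m$.

If $m<48\ell$, take $S=V$. Otherwise, let $\rho=48\ell/m$, and let $S$ be $\rho$-typical.
Then $|S|\le\frac32\rho v$ by \eqref{half}. Moreover, \eqref{amgm} with $c=4$ gives
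$$
\delta(\rho\lm)+\delta(\rho\mu)\le2\delta(48\ell)\le22\ell<24\ell\le\rho|\lm-\mu|,
$$
and the claim follows from Lemma \ref{dichotomy}(a).

Since $m\ge\mu\ge k^2/(2v)$, we have $k|S|\le144\ell v^2/k$. So trying all possible data
lists the graphs in time $\exp(O(v^2\ell^2/k))$. We use this algorithm or that of Theorem
\ref{algorithm}, whichever has the smaller bound. Finally,
$$
\min\left(k^2\ell^4,\ v^2\ell^2/k\right)\le(k^2\ell^4)^{1/3}(v^2\ell^2/k)^{2/3}
=v^{4/3}\ell^{8/3}.\qedhere
$$
\end{proof}

\subsection{Symmetric designs}

A \emph{symmetric $(v,k,\lm)$ design}, with $1\le\lm<k$, has $v$ points and $v$ blocks of
size $k$. Every point lies in $k$ blocks, every two points lie in $\lm$ blocks, and every
two blocks share $\lm$ points. Projective planes and biplanes are the cases $\lm=1$ and
$\lm=2$.

\begin{theorem}\label{designs}
There are at most $\exp(O(k^2\log^4k))$ symmetric designs with block size $k$, up to
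isomorphism, and they can be listed within this time.
\end{theorem}

\begin{proof}
We may assume that $v\ge4$. To match the earlier notation, put $\mu=\lm$. The equation
$\mu(v-1)=k(k-1)$ gives $v\le k^2$ and $\frac12k^2\le\mu v\le k^2$, which replace Lemma
\ref{parameters}.

Now $S$ is a set of blocks, and its data are the point sets of these blocks. The test sets
are the set of all blocks, the sets of blocks through a point, and the sets of blocks
through two points. Lemma \ref{chain} holds with the same proof. Let $S$ be $\rho$-typical,
let $a=\rho\mu$, and let $K(p,q)$ be the number of blocks of $S$ containing the points $p$
and $q$. Then $|K(p,q)-a|\le\delta(a)$ for $p\ne q$, so the conclusion of Lemma
\ref{dichotomy}(b) holds. For every block $B\notin S$,
$$
\sum_{q\in B}K(p,q)=\mu K(p,p).
$$
Suppose that $\mu\le k/4$ and $\rho k\ge48\ell$, so that $K(p,p)\ge\rho k/2$. Let $\Omega$ be
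the set of all points. If $a\ge\ell$, the calculation in Case 2 of Proposition
\ref{recover} applies, with $b_y=\mu$ for all $y\in S$. If $a<\ell$, the calculation in Case
3 applies, with $K'=K$. In either case, $B$ has a fingerprint of length $t(\rho)$. The
enumeration of Section 6 now goes through with blocks in place of neighbourhoods, and it
remains to sum over the fewer than $k$ values of $\lm$.
\end{proof}

\section{Conclusion}

Every strongly regular graph of valency $k$ has a description of length $k^{2+o(1)}$, from
which it can be rebuilt in polynomial time, and the exponent $2$ cannot be lowered. For
bounded $\mu$, this amounts to a polylogarithmic number of bits per vertex. No small
eigenspace, symmetry or classification of local graphs is required.

We have not tried to optimise the power of the logarithm, and we do not know whether
$\log F(k)=O(k^2\log k)$. Also, the lower bound applies only to listing the graphs.
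Deciding whether one exists could be much easier, and a practical method for
$\srg(99,14,1,2)$ will need further ideas.

\end{document}
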